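\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\ord}{ord}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbf{K}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem{rmk}[thm]{Remark}
\setlist[enumerate]{label={\upshape(\alph*)}}

\begin{document}
\title{Wild Inertia and Sectional Monodromy Groups of Curves}
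\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the integral projective curves in characteristic $p\geq 5$, plane curves and strange curves included, for which the monodromy group of the generic hyperplane section does not contain the alternating group. They form three explicit families, together with one curve of degree $9$ in characteristic $7$. We obtain a similar classification in characteristic $3$ for all degrees other than $9$ and $12$, and in characteristic $2$ for nonplanar curves of degree at least $29$. The proof finds an elementary abelian $p$-group in the local monodromy at a general tangent line, and compares it with the $p$-subgroups of the doubly transitive groups. As an application, we decide which generic sparse polynomials have a Galois group containing the alternating group.
\end{abstract}

\textbf{2020 Mathematics Subject Classification:} Primary 14H50, Secondary 14G17, 12F10, 20B20

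\textbf{Keywords:} Monodromy Groups, Uniform Position, Wild Ramification, Strange Curves, Sparse Polynomials.

\tableofcontents

\subsection*{Introduction}

Let $X\subset \PP^N$ be an integral nondegenerate curve of degree $d$ over an algebraically closed field $K$, with $N\geq 2$. As a hyperplane varies, its $d$ points of intersection with $X$ are permuted by a group $G\leq S_d$, the \emph{sectional monodromy group} of $X$. In characteristic $0$ we always have $G=S_d$, and this is the basis of the uniform position principle. In characteristic $p>0$ the group can be much smaller, and the problem is to find all curves for which $G$ does not contain $A_d$.

Ballico and Hefez \cite{BH86} and Rathmann \cite{Rat} showed that $G=S_d$ for reflexive curves, and Rathmann also treated smooth curves with $N\geq 4$. The strongest earlier result that we know is due to Kadets \cite{Kad}. He solved the problem for curves with $N\geq 3$ that are not strange, apart from one case in characteristic $2$. Among plane curves he treated the curves $x^n=y^mz^{n-m}$, whose groups are the Galois groups of generic trinomials. This leaves general plane curves and strange curves. Plane curves are the essential case, since a general projection to $\PP^2$ does not change $G$.

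Our strategy has some resemblance to Lee's classification \cite{Lee} of the hypergeometric sheaves attached to $\PSL_n(q)$. There a tame local monodromy element with nearly simple spectrum is studied together with the way an elementary abelian wild inertia group decomposes the representation. This local information is enough to reconstruct the sheaf, and it leads to Abhyankar's trinomials \cite{Ab94}. We study the local monodromy of the permutation representation of $G$, viewed as a local system on an open part of the dual plane. In our setting the local monodromy is not known in advance, and at the center of a strange curve it can be very wildly ramified. The main new step is to extract from it an elementary abelian subgroup whose action is under control.

Let $W$ be the space of hyperplane sections on the normalization of $X$. When the normalization is $\PP^1$, we regard $W$ as a space of polynomials of degree at most $d$ in a coordinate $t$. Our main results are Theorems \ref{main_odd} and \ref{main_two}. They say that, under the restrictions listed below, a curve of degree $d\geq 6$ has $G\not\geq A_d$ exactly when it is of one of the following types, for a suitable $t$ and a power $q>1$ of $p$:
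\begin{enumerate}[label={\upshape(\Roman*)}]
\item $d=p^n$ and $W\subseteq \langle 1,t,t^p,\dots,t^{p^n}\rangle$;
\item $d=\frac{q^n-1}{q-1}$ with $n\geq 3$, and $W\subseteq \langle t^{(q^i-1)/(q-1)}\mid 0\leq i\leq n\rangle$;
\item $d=q+1$, and either $W\subseteq \langle 1,t,t^q,t^{q+1}\rangle$ or $X$ is projectively equivalent to the Fermat plane curve of degree $q+1$;
\item $(p,d)=(7,9)$ or $(3,11)$, and $W=\langle 1,t^2,t^d\rangle$.
\end{enumerate}
There is no restriction if $p\geq 5$. If $p=3$, we require $d\neq 9,12$; in these two degrees we list the possible further groups but not the curves. If $p=2$, we require $N\geq 3$ and $d\geq 29$, and for plane curves we obtain only a partial result. Like \cite{Kad}, the proofs depend on the classification of finite simple groups.

In section 1, we collect the known facts that we need about $G$ and about doubly transitive groups. Section 2 studies the local monodromy at a general tangent line. In section 3, we find the curves for which $G$ preserves an affine or projective geometry. In section 4, we test the other doubly transitive groups against section 2 and obtain a short list of candidates. Section 5 recovers the curves from these candidates and proves the main results. The last section treats sparse polynomials.

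\section{Preliminaries and Set-up}

Throughout, $K$ has characteristic $p>0$ and $C$ is the normalization of $X$. We often identify a member of $W$ with its divisor. Let $\Omega$ be the generic member, viewed as a set of points of $C$ over a large algebraically closed field $\KK\supset K$. Then $G$ is the Galois group of $\Omega$. A \emph{net} is a three-dimensional space of sections. A \emph{singular branch} of $W$ is a point of $C$ at which no member vanishes to order exactly $1$. The curve $X$ is \emph{strange} if all its tangent lines pass through one point, which we always call $O$.

\begin{prop}\label{basic}{\upshape(See \cite{BH86}, \cite{HK}, \cite{Rat}, \cite{Kad}.)}
\begin{enumerate}
\item $\Omega$ has $d$ distinct points and $G$ is $2$-transitive. Any two distinct points of $\Omega$ form a generic point of $C\times C$. If $N\geq 3$, then $G$ is transitive on the ordered noncollinear triples in $\Omega$.
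\item A general subspace of $W$ of dimension at least $3$ has no base points and maps $C$ birationally. It has the same group $G$ and the same singular branches as $W$.
\item Let $N=2$. At all but finitely many points the tangent line has the same order of contact $q$, and $q$ is $2$ or a power of $p$. If $q=2\neq p$, then $G=S_d$.
\item Let $N=2$, and let $x,y$ be affine coordinates such that $dy\neq 0$ on $C$ and the line $y=0$ does not meet $X$ at infinity. The Galois group of the equation $y=\epsilon$ over $K((\epsilon))$ is a subgroup of $G$. It has one orbit, of length $\ord_Py$, for each zero $P\in C$ of $y$.
\end{enumerate}
\end{prop}

From now on, unless we say otherwise, we assume
\begin{equation}\label{star}\tag{$\star$}
G\text{ does not contain }A_d.
\end{equation}
In particular $d\geq 5$, and $G$ contains no transposition.

We call $G$ \emph{geometric} if it preserves on $\Omega$ the structure of a projective space $\PG(n-1,r)$ with $n\geq 3$, or of an affine space $\AG(n,r)$ with $n\geq 2$ and $r\geq 3$. We call $G$ \emph{affine} if $G\leq \AGL_n(r)$ and $d=r^n$ with $r$ prime. A \emph{Jordan set} is a set of at least two points on which the pointwise stabilizer of its complement is transitive.

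\begin{thm}\label{groups}
Let $G$ be a $2$-transitive group of degree $d$ satisfying \eqref{star}.
\begin{enumerate}
\item {\upshape\cite[Sections 7.3, 7.4]{Cam}} If $G$ is not geometric, then $G$ is affine with $d$ a prime or a power of $2$, or $G$ is almost simple with one of the following normal subgroups:
\begin{itemize}
\item $\PSL_2(r)$ with $d=r+1$, or $\Sz(r)$ with $d=r^2+1$;
\item $\PSU_3(r)$ or ${}^2G_2(r)$, with $d=r^3+1$ and $r\geq 3$;
\item $\Sp_{2n}(2)$ with $n\geq 3$, acting on the quadratic forms of one type;
\item $\PSL_2(11)$ with $d=11$, a Mathieu group with $d\in\{11,12,22,23,24\}$, $HS$ with $d=176$, or $Co_3$ with $d=276$.
\end{itemize}
If $G$ is $3$-transitive, then $G\leq \AGL_n(2)$ with $d=2^n$, or $G\leq\PGaL_2(d-1)$, or its socle is a Mathieu group.
\item {\upshape\cite{Jon}} Suppose that $G$ contains a nontrivial cycle with exactly $k$ fixed points. Then $k\leq 2$. If $k=2$, then $\PGL_2(d-1)\leq G\leq \PGaL_2(d-1)$. If $k=1$, then $G$ is affine, or $d-1\geq 5$ is prime and $G\leq \PGL_2(d-1)$, or $d\in\{12,24\}$.
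\item {\upshape\cite{Kan}, \cite{Neu}} If $G$ has a Jordan set whose complement has at least two points, then $G$ is geometric or $3$-transitive.
\item {\upshape\cite{Kan}} If $G$ preserves a linear space whose lines have size $k$ with $2<k<d$, then $G$ is geometric or is of type $\PSU_3(r)$ or ${}^2G_2(r)$ in {\upshape(a)}.
\end{enumerate}
\end{thm}

The next lemma reduces the classification to plane curves.

\begin{lem}\label{lift}
Suppose that each net in a dense set of nets $W_0\subseteq W$ is of one of the types {\upshape(I)--(IV)}. Then so is $W$.
\end{lem}

\begin{proof}
We may assume that the type and the parameters $n,q$ are the same for all these nets, and that they satisfy Proposition \ref{basic}(b). In types (I) and (II), the point $t=\infty$ is a singular branch of $W_0$, hence of $W$. There are finitely many of these, so we may assume that this point does not depend on $W_0$. Fix a coordinate $u$ with its pole there. The space in (I) is invariant under affine changes of coordinate, which settles that type.

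In type (II) we may take $t=u-c$. Write the members of $W$ as $a_0u^d+a_1u^{d-1}+\cdots$. Since $\infty$ is a singular branch, $a_1=\kappa a_0$ on $W$ for a constant $\kappa$. On $W_0$ we have $a_1=-dca_0=-ca_0$. Hence $c=-\kappa$ does not depend on $W_0$.

The space $\langle 1,t,t^q,t^{q+1}\rangle$ does not depend on the coordinate $t$, and the net of a smooth plane curve is complete. This settles type (III). The nets of type (IV) form a family of dimension $2$, while the nets in $W$ form a family of dimension $3(N-2)$. So in that case $W=W_0$.
\end{proof}

\section{Local Monodromy at a General Tangent Line}

In this section $N=2$. By \eqref{star} and Proposition \ref{basic}(c), the generic order of contact $q$ is a power of $p$. Let $L$ be a general tangent line, and let $P_1,\dots,P_s$ be its points of tangency, not counting $O$ if $X$ is strange. A general tangent line avoids any given point other than $O$. So each $P_i$ is a smooth point with order of contact $q$, and every other point of $L\cap X$ is either $O$ or a transversal intersection.

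At each point of $C$ on $L$ we fix a local parameter $t$, and we write $D_k$ for the $k$th Hasse derivative with respect to $t$.

\begin{lem}\label{coords}
There are affine coordinates $x,y$ such that $L$ is the line $y=0$, the set $L\cap X$ has no point at infinity, and the following hold.
\begin{enumerate}
\item At each $P_i$ we have $y=ct^q+c't^{q+1}+\cdots$ with $cc'\neq 0$.
\item At each point of $C$ over $O$ we have $\ord D_ky\leq \ord D_kx$ for $1\leq k\leq \ord y$.
\end{enumerate}
\end{lem}

\begin{proof}
In any such coordinates, $x-x(P_i)$ is a local parameter at $P_i$. If $X$ is not strange, we obtain (a) by dividing $x$ and $y$ by $1+\lambda x$ for a general $\lambda$.

If $X$ is strange, choose coordinates $x,y_0$ with origin $O$. Then $L$ is given by $y=y_0-\lambda x$ with $\lambda$ general, which gives (b). Since all tangents pass through the origin, $d(y/x)=0$. So $y/x$ has no term in $t^{q+1}$ at $P_i$, and multiplying by $x$ gives (a).
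\end{proof}

Let $F$ be the completion of an algebraic closure of $K((\epsilon))$. Its residue field is $K$. The equation $y=\epsilon$ has $d$ distinct solutions in $C(F)$. If $P$ is a zero of $y$ of order $m$, then $m$ solutions reduce to $P$, and they satisfy $|t|^m=|\epsilon|$. We call these solutions \emph{wild} if $p\mid m$.

Let $\omega$ be a wild solution reducing to $P$. Put $\tau=t(\omega)$, $y_k=(D_ky)(\tau)$ and $x_k=(D_kx)(\tau)$, so that
$$y(\tau+z)=\epsilon+\sum_{k\geq 1}y_kz^k .$$
We have $y_1\neq 0$, because $dy\neq 0$ by Lemma \ref{coords}(a). Let $\rho$ be the largest number such that $|y_k|\rho^k\leq |y_1|\rho$ for all $k\geq 2$, and put $\sigma=|y_1|\rho$. The \emph{disc of $\omega$} is $\{|t-\tau|\leq \rho\}$. Since $|y_k|=|\tau|^{\ord D_ky}$, the numbers $\rho$ and $\sigma$ depend only on $P$. Hence two such discs are equal or disjoint.

\begin{lem}\label{disc}
\begin{enumerate}
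\item $\rho<|\tau|$ and $\sigma<|\epsilon|$.
\item If $|y_k|\rho^k=\sigma$, then $k$ is a power of $p$.
\item If $P$ is one of the $P_i$, then $\rho=|\tau|^{q/(q-1)}$, and $|y_k|\rho^k=\sigma$ exactly for $k=1,q$.
\item $|\epsilon||x_k|\rho^k\leq \sigma$ for all $k\geq 1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $p\mid m$, we have $|y_1|\leq |\tau|^m=|\epsilon|$, while $|y_m|=1$. So $\rho^{m-1}\leq|\tau|^m$, and both claims follow.

(b) Suppose that $k$ is not a power of $p$, and let $j<k$ be the largest power of $p$ dividing $k$. Then $D_{k-j}D_j=\binom{k}{j}D_k$ with $\binom kj\neq 0$ in $K$. Hence $|y_k|\leq |y_j||\tau|^{j-k}$, and $|y_k|\rho^k\leq \sigma(\rho/|\tau|)^{k-j}<\sigma$.

(c) By Lemma \ref{coords}(a), we have $|y_1|=|\tau|^q$, $|y_q|=1$, and $|y_k|\leq |\tau|^{q+1-k}$ for $1<k<q$. The claim follows.

(d) If $P=P_i$, then $\sigma=|\epsilon|\rho$ and $|x_k|\leq 1$. Otherwise $P$ lies over $O$. For $k\leq m$ we then have $|x_k|\leq |y_k|$ by Lemma \ref{coords}(b). For $k>m$ we have $|x_k|\rho^k\leq \rho^m=|y_m|\rho^m\leq\sigma$.
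\end{proof}

Part (b) is a familiar property of ramification polygons, cf.\ \cite{GP}. We will use it after moving the line $y=\epsilon$ in two independent directions, just far enough that the wild solutions begin to be permuted. Polydiscs are used in a similar way in \cite{AS}.

\begin{dfn}
An elementary abelian $p$-subgroup $E\leq G$ is \emph{spread} if the set of points moved by $E$ is a disjoint union of at least two nonempty $E$-stable sets $\Gamma_i$, whose pointwise stabilizers $E_i\leq E$ satisfy $E_iE_j=E$ for all $i\neq j$.
\end{dfn}

For curves that are not strange, the next theorem is close to the computation of inertia groups in \cite[Section 3]{Kad}. The point here is that it holds for all plane curves.

\begin{thm}\label{local}
At least one of the following holds.
\begin{enumerate}
\item[{\upshape(S)}] $G$ has a spread $p$-subgroup.
\item[{\upshape(J)}] We have $s=1$, and $G$ has an elementary abelian subgroup $E$ of order $q$ which is regular on $q$ points and fixes all other points. The group $I$ of Proposition \ref{basic}{\upshape(d)} is $2$-transitive on its orbit $A$ belonging to $P_1$, and some $h\in I$ induces a $(q-1)$-cycle on $A$.
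\end{enumerate}
\end{thm}

\begin{proof}
Choose one solution $\omega$ in each disc. For each of them choose $a_\omega\in F$ with $|a_\omega|=\rho$, and put $b_\omega=y_1a_\omega$, so that $|b_\omega|=\sigma$. Let $\mathcal O$ be the valuation ring of $F$.

(1) We first choose an $\mathcal O$-lattice $M$ in the space of functions $\delta=\delta_0+\delta_1x$, with $\delta_0,\delta_1\in F$, such that every $\delta\in M$ satisfies
\begin{equation}\label{lattice}
|\delta_0|,|\delta_1|<|\epsilon|,\qquad |\delta(\omega)|\leq |b_\omega|\ \text{ for all chosen }\omega .
\end{equation}

\emph{Case 1: $s\geq 2$, or some wild solution reduces to a point over $O$.} Then there are chosen $\omega,\omega'$ with $|x(\omega)-x(\omega')|=1$. The functionals $\delta\mapsto \delta(\omega)/b_\omega$ therefore generate a lattice in the dual space, and we let $M$ be its dual lattice. The conditions at $\omega$ and $\omega'$ give $|\delta_0|,|\delta_1|\leq\max(|b_\omega|,|b_{\omega'}|)$, which is less than $|\epsilon|$ by Lemma \ref{disc}(a).

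\emph{Case 2: otherwise.} By Lemma \ref{disc}(c) there is only one disc, and it contains $q$ solutions. We take $M=b_\omega(\mathcal O+\mathcal Ox)$.

(2) Let $\delta',\delta''$ be a basis of $M$, let $u,v$ be indeterminates, and put $\delta=u\delta'+v\delta''$. Then $y=\epsilon+\delta$ is the generic line, so its intersection with $X$ has Galois group $G$ over $F(u,v)$. Let $\widehat F$ be the completion of $F(u,v)$ for the Gauss norm, with residue field $K(\bar u,\bar v)$. Let $E\leq G$ be the Galois group of the same intersection over $\widehat F$.

Let $P$ be a zero of $y$ of order $m$ prime to $p$, and let $\tau$ be the parameter of a solution of $y=\epsilon$ reducing to $P$. Substitute $t=\tau z$ in $y-\epsilon-\delta$ and divide by $\epsilon$. By \eqref{lattice}, the result reduces to $z^m-1$. By Hensel's lemma, the $m$ corresponding points are rational over $\widehat F$.

For a chosen wild $\omega$, substitute $t=\tau+a_\omega z$ and divide by $b_\omega$. By \eqref{lattice} and Lemma \ref{disc}(d), the nonconstant terms of $\delta/b_\omega$ reduce to $0$. So by Lemma \ref{disc}(b), the equation reduces to
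\begin{equation}\label{reduced}
\phi_\omega(z)=\lambda_\omega .
\end{equation}
Here $\phi_\omega\in K[z]$ is a separable additive polynomial of degree greater than $1$, and $\lambda_\omega\in K\bar u+K\bar v$ is the reduction of $\delta(\omega)/b_\omega$. The degree of $\phi_\omega$ is the number of solutions of $y=\epsilon$ in the disc, so we have accounted for all $d$ points.

(3) By Hensel's lemma, $E$ is the Galois group of the equations \eqref{reduced} over $K(\bar u,\bar v)$, and it permutes the points in each disc as it permutes the roots of \eqref{reduced}. It acts on these roots by translations, so it is an elementary abelian $p$-group. It fixes the points in the disc if $\lambda_\omega=0$. It is transitive on them if $\lambda_\omega\neq 0$, since $\phi_\omega(z)-\lambda_\omega$ is then irreducible.

In Case 1 the forms $\lambda_\omega$ span $K\bar u+K\bar v$, by the choice of $M$. Group the discs with $\lambda_\omega\neq 0$ according to the line $K\lambda_\omega$. This divides the points moved by $E$ into at least two sets $\Gamma_i$, with pairwise independent forms $\lambda_i$. The equations for $\Gamma_i$ are defined over $K(\lambda_i)$. For $i\neq j$ we have $K(\bar u,\bar v)=K(\lambda_i,\lambda_j)$, and $K$ is algebraically closed. So the group induced by $E$ on $\Gamma_i\cup\Gamma_j$ is the direct product of the groups induced on $\Gamma_i$ and on $\Gamma_j$. This says that $E_iE_j=E$, and (S) holds.

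In Case 2 we have $\lambda_\omega\neq 0$, so $E$ is as in (J). The point $\omega$ generates the field $K((\tau))$, of degree $q$ over $K((\epsilon))$. By Lemma \ref{disc}(c), the other $q-1$ points of $A$ have distance $|\tau|^{q/(q-1)}$ from $\omega$. So they are conjugate over $K((\tau))$, and each generates its cyclic extension of degree $q-1$. This gives $h$, and shows that $I$ is $2$-transitive on $A$.
\end{proof}

\section{Curves with an Invariant Affine or Projective Geometry}

The results of this section hold for every $p$. To avoid confusion with lines of the plane, we call the lines of a $G$-invariant linear space on $\Omega$ \emph{blocks}. We first show that the blocks are the line sections of a second plane model of $C$. This is a variant of the classical theorem that involutions on a curve are linear or composite.

\begin{lem}\label{second}
Let $N=2$, and suppose that $G$ preserves a linear space on $\Omega$ with blocks of size $k$, where $2<k<d$. Then there is a net $W'$ on $C$, defined over $K$, which maps $C$ birationally onto a plane curve $X'$ of degree $k$, and which has every block as a member.
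\end{lem}

\begin{proof}
Let $P,Q\in\Omega$ be distinct. They determine the line that cuts out $\Omega$, so the block $B(P,Q)$ through them is a divisor defined over $K(P,Q)$. Its class gives a rational map $C\times C\dashrightarrow\operatorname{Pic}^k(C)$. Every such map is a morphism of the form $\alpha(P)+\beta(Q)$. If $R$ is a third point of $B(P,Q)$, then $B(P,Q)=B(P,R)$, so $\beta(Q)=\beta(R)$. Since $(Q,R)$ is generic, $\beta$ is constant, and by symmetry so is $\alpha$. Thus all blocks lie in one complete linear system $|B|$.

Now let $P\in C$ be general. The projection from $P$ is separable, and its monodromy preserves the partition of a general fiber into the sets $B(P,Q)-P$. So it factors through a map $C\to C_P$ with these sets as its general fibers. The fibers are linearly equivalent, so $C_P$ is rational. Therefore the blocks through $P$ are dense in a line $S_P\subset |B|$, all of whose members contain $P$.

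For general $P$ and $Q$, the lines $S_P$ and $S_Q$ are distinct and meet at $B(P,Q)$. A general $S_R$ meets both and does not pass through $B(P,Q)$. So all these lines lie in one plane $\PP(W')$. The general member of $W'$ is a block, hence reduced. The members through a general $P$ form $S_P$, and have no other common point. So $W'$ has no base points and maps $C$ birationally.
\end{proof}

\begin{prop}\label{geometric}
If $G$ is geometric, then $X$ is of type {\upshape(I)} or {\upshape(II)}. If $N=2$ and $G$ preserves $\PG(n-1,2)$, then $C=\PP^1$ has a coordinate $t$ which is finite and nonzero on $\Omega$ and sums to $0$ on every block.
\end{prop}

\begin{proof}
By Proposition \ref{basic}(b) and Lemma \ref{lift}, we may assume that $N=2$. The net $W'$ maps $\Omega$ injectively to the smooth locus of $X'$, and three points of $\Omega$ become collinear exactly when they lie in a block. Let $\Pi\subseteq\Omega$ be a plane of the geometry, viewed in this way as a subset of $X'(\KK)$. We will find a normal form for $W'$ over $\KK$. By the Nullstellensatz, the same normal form then holds over $K$.

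(1) Suppose that the geometry is $\PG(n-1,r)$. Then $\Pi$ is a finite subplane of $\PP^2(\KK)$. So $r$ is a power of $p$, and $\Pi=\PP^2(\FF_r)$ in suitable coordinates. The ideal of this set is generated by the forms $x_i^rx_j-x_ix_j^r$, cf.\ \cite{Tal}. Since $X'$ has degree $r+1$, its equation is $\det(c,x,x^{(r)})=0$ for a vector $c\neq 0$, where $x^{(r)}$ is obtained by raising the coordinates to the $r$th power.

The point $c$ lies on no $\FF_r$-rational line, since such a line would be a component of $X'$. Hence $c_0=c^{(1/r^2)}$, $c_1=c^{(1/r)}$ and $c_2=c$ form a basis, and $c^{(r)}=\alpha c_0+\beta c_1+\gamma c_2$ with $\alpha\neq 0$. For $x=\sum z_ic_i$, the equation becomes
$$z_0^{r+1}+\beta z_0z_2^r=\alpha z_1z_2^r .$$
Thus $C=\PP^1$ and $W'=\langle 1,t,t^{r+1}\rangle$.

The map $z\mapsto t=z^{r-1}$ identifies the projective space of the $\FF_r$-vector space $\KK$ with $\KK^\times$. A block is the zero set of some $t^{r+1}+at+b$. It corresponds to the kernel of $z^{r^2}+az^r+bz$, so it is a line of this projective space. This proves the last assertion. It also shows that $\Omega$ is closed under joining points by lines. So $\Omega=\PP(U)$ for an $n$-dimensional $\FF_r$-subspace $U\subset \KK$, and $\Omega$ is the zero set of
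$$\prod_{0\neq u\in U}(z-u)=\sum_{i=0}^na_iz^{r^i-1}=\sum_{i=0}^na_it^{(r^i-1)/(r-1)} .$$
Since $\Omega$ is the generic member of $W$, the curve is of type (II).

(2) Suppose that the geometry is $\AG(n,r)$. We claim that $r$ is a power of $p$ and $W'=\langle 1,t,t^r\rangle$.

Let $r\geq 4$. We first complete $\Pi$ to a projective subplane, as in \cite{Rig}. Given three parallel blocks of $\Pi$, take a triangle with one vertex on each, and apply a nontrivial shear of $\Pi$ whose axis is a fourth parallel block. Corresponding sides of the two triangles meet on the axis. By Desargues' theorem in $\PP^2(\KK)$, the three blocks lie on concurrent lines. So each parallel class has a common point. Desargues' theorem, applied to a triangle and a translate of it in a fourth direction, shows that any three of these $r+1$ points are collinear. Together with $\Pi$ they form a subplane of order $r$.

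Hence $r$ is a power of $p$, and $\Pi=\FF_r^2$ in suitable affine coordinates. As $X'$ has degree $r$, its equation is $c_1x+c_2y=t^r$, where $t=c_1^{1/r}x+c_2^{1/r}y$. The linear forms $c_1x+c_2y$ and $t$ are independent because $X'$ is irreducible. This proves the claim.

Let $r=3$, and let $H$ be the class of a line in $\operatorname{Pic}(X')$. A parallel class gives $\Pi\sim 3H$, and the four blocks through $P\in \Pi$ give $3P+\Pi\sim 4H$. So $3P\sim H$, and $3P$ is cut out by a line. Since $P$ is generic, $C=\PP^1$ and $W'$ contains $(t-c)^3$ for every $c$. As $\dim W'=3$, this forces $p=3$ and $W'=\langle 1,t^3,f\rangle$. After a translation we can take $f=t$ or $f=t^2$, and $t\mapsto 1/t$ exchanges these two cases.

The claim shows that the blocks are affine $\FF_r$-lines in $\KK$. Since $r\geq 3$, a set closed under such lines is a coset of an $\FF_r$-subspace. So $\Omega$ is the zero set of an additive polynomial plus a constant, and $X$ is of type (I).
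\end{proof}

\section{Candidate Monodromy Groups}

We now test the groups that are not geometric against Theorem \ref{local}. Fixed point numbers for sporadic groups are taken from \cite{Atlas}. For the conjugacy of automorphisms of prime order in groups of Lie type, see \cite[Section 4.9]{GLS}.

\begin{lem}\label{count}
Let $E$ be a spread $p$-subgroup. Let $\mu$ be the largest number of points fixed by a nontrivial element of $E$, and let $e$ be the largest length of an $E$-orbit. Then every $E_i$ is nontrivial, $p\leq e\leq\mu$, $|E|\geq pe$, and
\begin{equation}\label{burnside}
\Bigl(\frac{|E|}{e}-1\Bigr)d\leq (|E|-1)\mu,\qquad\text{so that}\qquad d<\frac{p}{p-1}\,\mu e .
\end{equation}
\end{lem}

\begin{proof}
Since $E_iE_j=E$ and $E_j\neq E$, we have $E_i\neq 1$. An orbit of length $e$ is fixed pointwise by some $E_i$, so $e\leq \mu$ and $|E|\geq pe$. There are at least $d/e$ orbits, so Burnside's lemma gives $|E|d/e\leq d+(|E|-1)\mu$.
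\end{proof}

\begin{prop}\label{spread_odd}
Suppose that $p$ is odd, $G$ is not geometric, and {\upshape(S)} holds. Then $p=3$, and $(d,G)$ is $(9,\PGaL_2(8))$, $(12,M_{11})$ or $(12,M_{12})$.
\end{prop}

\begin{proof}
We go through Theorem \ref{groups}(a). Since $\mu\geq p\geq 3$, the group $G$ is not affine of prime degree.

(1) Suppose that $G$ is affine of even degree, or $G=\Sp_{2n}(2)$. As $E$ has odd order, it has a fixed point on any affine space over $\FF_2$ on which it acts. So in the first case we can identify the $E$-set $\Omega$ with a faithful $\FF_2E$-module $V$. In the second case, $E$ fixes a quadratic form $\theta$ that polarizes to the symplectic form on $V=\FF_2^{2n}$. Then we can identify $\Omega$ with $\{v\in V\mid \theta(v)=\eta\}$ for some $\eta\in\FF_2$.

Write $V=V^E\oplus\bigoplus_HV_H$. Here $H$ runs over certain subgroups of index $p$ in $E$, $V_H\neq 0$, and every nonzero vector of $V_H$ has stabilizer $H$. In the symplectic case the sum is orthogonal. These subgroups $H$ have trivial intersection, and there are at least two of them because $|E|\geq p^2$.

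For any two of them, some $v\in \Omega$ has nonzero components in both $V_H$ and $V_{H'}$. This is clear in the affine case. In the symplectic case we can adjust $\theta(v)$ with a vector orthogonal to $V_H\oplus V_{H'}$, unless this sum is $V$. If it is $V$, then one summand has dimension at least $4$, and $\theta$ takes both values on its nonzero vectors.

The point $v$ lies in some $\Gamma_i$, so $E_i\leq H\cap H'$. A proper subgroup of $E$ contains at most one of the $E_i$. Hence one $E_i$ lies in every $H$, and is trivial. This contradicts Lemma \ref{count}.

(2) Suppose that $G$ is of type $\PSL_2(r)$, $\Sz(r)$, $\PSU_3(r)$ or ${}^2G_2(r)$, and write $d=r^j+1$. An inner-diagonal element of order $p$ fixes at most $2$ points, or at most $r+1$ points in the unitary case. Any other element of order $p$ is conjugate to a field automorphism and fixes $r_0^j+1$ points, where $r=r_0^p$. By \eqref{burnside}, we have $d<\frac32\mu^2$.

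If $j=3$, then $\mu\leq r+1$, and the inequality fails for $r\geq 3$. If $j\leq 2$, then $\mu=r_0^j+1$, and $\mu\geq p$ together with $r_0^{pj}+1<\frac32(r_0^j+1)^2$ forces $j=1$, $r_0=2$ and $p=3$. Since $G$ then contains a field automorphism, $G=\PGaL_2(8)$.

(3) In the remaining groups, an element of order $p\geq 5$ fixes fewer than $p$ points, except that elements of order $5$ in $HS$ and $Co_3$ can fix $6$ points. This contradicts \eqref{burnside}. For $p=3$ we have the following bounds.
$$\begin{array}{c|ccccccc} d&11&12&22&23&24&176&276\\ \hline \mu\leq&2&3&4&5&6&5&15\end{array}$$
Since $e$ is a power of $3$, Lemma \ref{count} leaves only $d=12$ and $d=24$.

Let $G=M_{24}$. Then $e=3$, and the first inequality in \eqref{burnside} forces $|E|=9$, with equality. So all orbits have length $3$, and $E_1$ fixes exactly two orbits $\Delta,\Delta'$ pointwise. The octad containing $\Delta$ and two given points of $\Delta'$ is stable under $E_1$. Its other three points must form an $E_1$-orbit, and hence an $E$-orbit. So the octad contains an $E$-stable set of six points, and is itself $E$-stable. But it meets $\Delta'$ in exactly two points, a contradiction.
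\end{proof}

\begin{prop}\label{spread_two}
Suppose that $p=2$, $d\geq 29$, $G$ is not geometric, and {\upshape(S)} holds. Then $G$ is affine, $\Sp_{2n}(2)$, $HS$ or $Co_3$.
\end{prop}

\begin{proof}
We must exclude the four families in step (2) above. In type $\Sz(r)$ an involution fixes only one point. In types $\PSU_3(r)$ and ${}^2G_2(r)$ it fixes at most $r+1$ points, and $r^3+1<2(r+1)^2$ gives $d\leq 28$.

Let $G\leq \PGaL_2(r)$ with $d=r+1$, and put $E_0=E\cap\PGL_2(r)$, a subgroup of index at most $2$. Every involution fixes at most $\sqrt r+1$ points, and those in $E_0$ fix at most $2$. If $r$ is even, those in $E_0$ fix only one point, so $E_i\cap E_0=1$ and $|E|=4$. If $r$ is odd, then $|E_0|\leq 4$ and $|E|\leq 8$.

Every point is fixed by some $E_i$. So if $|E|=4$, then $r+1\leq 3(\sqrt r+1)$. If $|E|=8$, then at most one $E_i$ has order $2$, and all the others contain one of the three involutions of $E_0$. So $r+1\leq 6+(\sqrt r+1)$. In both cases $r\leq 12$.
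\end{proof}

\begin{prop}\label{jordan}
Suppose that $G$ is not geometric and {\upshape(J)} holds. If $p=2$, suppose also that $d\geq 29$ and $G$ is not affine. Then one of the following holds:
\begin{enumerate}
\item $d=q=p\geq 5$ and $G\leq \AGL_1(p)$;
\item $d=q+1$, $q\geq 5$ and $G\leq \PGaL_2(q)$;
\item $d=q+2$, and either $q=7$ and $G\leq \PGaL_2(8)$, or $q=9$ and $G=M_{11}$;
\item $p=3$, $d=12$, and $G$ is $M_{11}$ or $M_{12}$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $G$ has no transposition, $q\geq 3$. If $d=q$ or $q+1$, then $h$ is a cycle with one or two fixed points, and we apply Theorem \ref{groups}(b). For $d=q+1$ we get (b). For $d=q$ odd, $G$ is affine, and we get (a). The case where $d=q$ is even cannot occur, since $\PGL_2(d-1)$ has no elementary abelian subgroup of order $d$ when $d\geq 8$.

Let $d\geq q+2$. By Theorem \ref{groups}(c), $G$ is $3$-transitive. Suppose that $G\leq \AGL_n(2)$, so that $p$ is odd. The fixed points of $E$ form an affine subspace with at least two points. Hence $q$ is even, which is absurd.

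Suppose that $G\leq \PGaL_2(r)$, where $r=d-1\geq 5$. If $E$ fixes three points, it meets $\PGL_2(r)$ trivially. Then $q=p$, and $E$ moves $r_0^p-r_0$ points, where $r=r_0^p$. This is impossible for $q\geq 3$. So $r=q+1$, and $I$ stabilizes a pair of points. Let $f$ be the degree of $\FF_r$ over its prime field. The stabilizer of a pair in $\PGaL_2(r)$ has order $2f(r-1)$, while $|I|\geq q(q-1)$. Hence $r-2\leq 2f$, and $r=8$.

Finally, suppose that the socle is a Mathieu group, so that $p$ is odd. An element of odd prime order that fixes at least two points moves $9$, $10$, $18$, $20$, $21$ or $22$ points, and it moves $9$ points only if $d=11$ or $12$. So $q=9$, and we get (c) or (d).
\end{proof}

\section{Recovering the Curves}

The candidates in Proposition \ref{jordan} have no small Jordan sets. The next lemma turns this into a restriction on the singular branches of a strange curve.

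\begin{lem}\label{cusp}
Let $C=\PP^1$ and $W=\langle 1,t^q,f\rangle$, and let $c$ be a root of $f'$. Let $m$ be the least positive order of vanishing at $c$ of a member of $W$. Then $2\leq m\leq q$, and $G$ has a Jordan set of size $m$. If $p\nmid m$, then $\ord_cf'=m-1$. If $m=q$, then $\ord_cf'\geq q$.
\end{lem}

\begin{proof}
The statements about orders follow by considering $f-f(c)-\kappa(t-c)^q$ for $\kappa\in K$. The image of $c$ in $X$ is not $O=(0:0:1)$, and no other point of $C$ has the same image. So a general line through it meets $X$ transversally elsewhere. Now apply Proposition \ref{basic}(d).
\end{proof}

Nonreflexive curves of degree $q+1$ have been studied in \cite{Hom} and \cite{BH91}. Step (3) of the next proof is a short argument for the case we need.

\begin{prop}\label{recover}
Let $N=2$. In cases {\upshape(a)}, {\upshape(b)} and {\upshape(c)} of Proposition \ref{jordan}, the curve $X$ is of type {\upshape(I)}, {\upshape(III)} and {\upshape(IV)}, respectively.
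\end{prop}

\begin{proof}
(1) In case (a), the tangent at a general point $P$ cuts out $pP$. So $C=\PP^1$, and $W$ contains every $(t-c)^p$. Thus $W=\langle 1,t^p,f\rangle$ with $1\leq \deg f<p$. If $\deg f=1$, we are done. Otherwise $f'$ has a root $c$. Jordan sets of $\AGL_1(p)$ have at least $p-1$ points, so by Lemma \ref{cusp} we can take $f=(t-c)^{p-1}$. In the coordinate $1/(t-c)$ we get $W=\langle 1,t,t^p\rangle$.

(2) In case (c), the element $h$ must exchange the two points outside $A$, since otherwise it would be a cycle with three fixed points. By Proposition \ref{basic}(d), $X$ is then strange and has a single branch at $O$, of multiplicity $2$. If $X$ is strange in case (b), it has a single branch at $O$, of multiplicity $1$.

We treat these two situations together. Since $s=1$, the projection from $O$ is purely inseparable of degree $q$. So $C=\PP^1$, and if we put the branch at $t=\infty$, then $W=\langle 1,t^q,f\rangle$ with $\deg f=d$. As $p\nmid d$, we have $\deg f'=d-1$.

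Every Jordan set of $G$ has at least $q-1$ points. Indeed, nontrivial elements of $M_{11}$ move at least $8$ points. A nontrivial subgroup of $\PGaL_2(r)$ that fixes three points is conjugate to a group of field automorphisms. If its order is $j$, it moves $r-r^{1/j}$ points, which is more than $j$ for $r\geq 5$.

By Lemma \ref{cusp}, every root of $f'$ has $m=q-1$ and multiplicity $q-2$, or has $m=q$. In either case its multiplicity is at least $q-2$. Since $q-2<d-1<2(q-2)$, there is exactly one root, say $0$, and it has $m=q$. Modulo $\langle 1,t^q\rangle$, the polynomial $f$ then vanishes to order greater than $q$ at $0$, and $f'$ is a multiple of $t^{d-1}$. Hence $W=\langle 1,t^q,t^d\rangle$. This is of type (III) in case (b), and becomes type (IV) under $t\mapsto 1/t$ in case (c).

(3) It remains to treat case (b) when $X$ is not strange. The tangent at $P$ cuts out $T_P=qP+\psi(P)$, where $\psi:C\to C$ is a nonconstant morphism. The tangent lines span $W$. If $C=\PP^1$, then $W$ is spanned by polynomials $(t-c)^q(t-c')$, so $W\subseteq\langle 1,t,t^q,t^{q+1}\rangle$.

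Suppose that $C$ has genus $g\geq 1$. The divisors $T_P$ are linearly equivalent, so $\psi$ induces $-q$ on the Jacobian, and $\deg\psi=q^2$. Let $x_0,x_1,x_2$ be a basis of $W$, and let $(\lambda_0:\lambda_1:\lambda_2)$ be the Gauss map. The $\lambda_i$ are independent sections of a line bundle of degree at most $2d+2g-2$. The divisor of $\sum\lambda_i(P)x_i(Q)$ on $C\times C$ is $q$ times the diagonal plus the graph of $\psi$. For fixed $Q$ it restricts to $qQ+\psi^*Q$. Hence $q+q^2\leq 2q+2g$, and $g\geq 2$.

By the Hurwitz formula, $\psi$ is purely inseparable, so $qQ+\psi^*Q=qT_{\psi^{-1}(Q)}$. Therefore the $\lambda_i$ span the same space as the $x_i^q$. The relation $\sum\lambda_ix_i=0$ now shows that $X$ is given by $\sum a_{ij}x_ix_j^q=0$, with $(a_{ij})$ invertible. By Lang's theorem, this is the Fermat curve in suitable coordinates.
\end{proof}

We can now prove the main results. In their statements we drop the standing assumption \eqref{star}.

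\begin{thm}\label{main_odd}
Let $X\subset\PP^N$, $N\geq 2$, be an integral nondegenerate curve of degree $d$ in characteristic $p>2$. If $G$ does not contain $A_d$, then either $X$ is of one of the types {\upshape(I)--(IV)}, or $p=3$ and $(d,G)$ is one of
$$(9,\PGaL_2(8)),\qquad (12,M_{11}),\qquad (12,M_{12}).$$
Conversely, in every positive characteristic, if $X$ is of one of the types {\upshape(I)--(IV)} and $d\geq 6$, then $G$ does not contain $A_d$.
\end{thm}

\begin{proof}
Assume \eqref{star}. By Proposition \ref{basic}(b) and Lemma \ref{lift}, we may take $N=2$. If $G$ is geometric, apply Proposition \ref{geometric}. Otherwise apply Theorem \ref{local}. Case (S) is settled by Proposition \ref{spread_odd}, and case (J) by Propositions \ref{jordan} and \ref{recover}.

For the converse, in type (I) the set $\Omega$ is a coset of an $\FF_p$-subspace of $\KK$, so $G\leq \AGL_n(p)$. In type (II), the substitution $t=z^{q-1}$ gives $G\leq \PGL_n(q)$. In type (III), $\Omega$ is the zero set of a member of $\langle 1,t,t^q,t^{q+1}\rangle$, where for the Fermat curve $t$ is a coordinate on the generic line. An affine change of $t$ over the field of definition, possibly after a purely inseparable extension, turns it into $t^{q+1}+at+b$. So $G\leq\PGL_2(q)$. None of these groups contains $A_d$ when $d\geq 6$.

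In type (IV) with $p=3$, we have $G=M_{11}$ by \cite{Uch}; see also \cite{Kad}. For $p=7$, Abhyankar \cite{Ab92} showed that $Y^9-TY^2+1$ has Galois group $\PSL_2(8)$ over $K(T)$. The trinomial $t^9+at^2+b$ takes this form over the cyclic extension $K(a,b^{1/9})$ of $K(a,b)$. So $\PSL_2(8)$ is normal in $G$.
\end{proof}

\begin{thm}\label{main_two}
Let $X\subset\PP^N$, $N\geq 2$, be an integral nondegenerate curve of degree $d\geq 29$ in characteristic $2$. If $G$ does not contain $A_d$, then either $X$ is of type {\upshape(I)}, {\upshape(II)} or {\upshape(III)}, or $N=2$ and $G$ is affine of even degree, $\Sp_{2n}(2)$, $HS$ or $Co_3$.
\end{thm}

\begin{proof}
Geometric groups are covered by Proposition \ref{geometric}, so assume that $G$ is not geometric. It is not affine of odd prime degree: there an involution fixes exactly one point and a $2$-subgroup is cyclic, so neither (S) nor (J) holds for a general net. If $G$ is none of the four kinds of group in the statement, we argue as in Theorem \ref{main_odd}, using Proposition \ref{spread_two}.

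So let $G$ be one of these groups, and let $N\geq 3$. By Proposition \ref{basic}(b) and Lemma \ref{lift}, we may assume that $N=3$. If $\Omega$ had three collinear points, then its secants would define a linear space, contrary to Theorem \ref{groups}(d). So $G$ is $3$-transitive by Proposition \ref{basic}(a). Hence $G\leq \AGL_n(2)$ and $\Omega=\AG(n,2)$, with $n\geq 5$.

For $P\in\Omega$, let $K_P$ be the algebraic closure of $K(P)$ in $\KK$. Over $K_P$, the projection from $P$ is given by a net with generic member $\Omega\setminus\{P\}$. It is birational, since this member is reduced and no three points of $\Omega$ are collinear. Its group preserves the projective space on $\Omega\setminus\{P\}$ with blocks $\{Q,R,P+Q+R\}$. By Proposition \ref{geometric}, $C=\PP^1$, and there is a coordinate $z_P$ over $K_P$ that sums to $0$ on these blocks.

Let $v\neq 0$ be a translation of $\AG(n,2)$. On $\Omega\setminus\{P,P+v\}$, it agrees with the M\"obius transformation $z_P\mapsto z_P+z_P(P+v)$, whose only fixed point is the pole of $z_P$. The transformations obtained from two points $P\neq P'$ agree on at least $d-4$ points, so they are equal. Thus $v$ is induced on all of $\Omega$ by one M\"obius involution. Its fixed point does not depend on $v$, and is defined over $K_P\cap K_{P'}=K$.

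Choose a coordinate $t$ over $K$ with its pole at that point. Then every $v$ acts on $\Omega$ by a translation of $t$. So $\Omega$ is a coset of an additive subgroup of $\KK$, and $X$ is of type (I).
\end{proof}

\begin{rmk}
Curves of type (I) are strange, and types (II) and (III) have odd degree when $p=2$. So the case left open in \cite{Kad}, that of a space curve in characteristic $2$ which is not strange and has $G\leq \AGL_n(2)$, does not occur for $d\geq 29$.

We have not determined the curves with the three exceptional groups in Theorem \ref{main_odd}, and we do not assert that all three occur. In characteristic $2$, the curves of degree at most $28$ and the plane curves with the groups listed in Theorem \ref{main_two} remain to be classified.
\end{rmk}

\section{Galois Groups of Sparse Polynomials}

Let $\Lambda\subset\mathbb{Z}$ be a set of at least three integers, with least element $0$, greatest element $d$ and greatest common divisor $1$. Let $G_\Lambda$ be the Galois group of $\sum_{a\in \Lambda}c_ax^a$ over $K(c_a\mid a\in \Lambda)$, where the $c_a$ are indeterminates. Trinomials were studied in \cite{Uch}, \cite{Coh} and \cite{Kad}. Esterov and Lang \cite{EL} point out that the answer for general $\Lambda$ in positive characteristic was not known.

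\begin{crl}
Let $d\geq 6$. Suppose that $p\geq 5$; or $p=3$ and $d\neq 9,12$; or $p=2$, $|\Lambda|\geq 4$ and $d\geq 29$. Then $G_\Lambda$ contains $A_d$ unless $\Lambda$ or $d-\Lambda$ is
\begin{enumerate}
\item a subset of $\{0,1,p,p^2,\dots\}$;
\item a subset of $\{\frac{q^i-1}{q-1}\mid i\geq 0\}$ or of $\{0,1,q,q+1\}$, for a power $q>1$ of $p$; or
\item the set $\{0,2,9\}$ with $p=7$, or the set $\{0,2,11\}$ with $p=3$.
\end{enumerate}
In each of these cases, $G_\Lambda$ does not contain $A_d$.
\end{crl}

\begin{proof}
The group $G_\Lambda$ is the sectional monodromy group for $W=\langle x^a\mid a\in \Lambda\rangle$. The listed sets give curves of types (I)--(IV), which proves the last assertion.

Conversely, suppose that $G_\Lambda\not\geq A_d$, so that $W$ is of one of these types for some coordinate $t$. The only possible singular branches are $x=0$ and $x=\infty$. In types (I) and (II), the point $t=\infty$ is a singular branch. After replacing $\Lambda$ by $d-\Lambda$ if necessary, we can therefore take $t=x-c$. The space in (I) does not depend on $c$. In type (II) we have $d-1\notin \Lambda$, so $c=0$ by the proof of Lemma \ref{lift}. The space in (III) does not depend on the coordinate. In type (IV), both $t=0$ and $t=\infty$ are singular branches, so $t$ is a multiple of $x^{\pm 1}$.
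\end{proof}

The sets in (b) with three elements include the exponents of the trinomials $t^B-t^A$ of \cite[Section 5]{Lee}, where $A=\frac{q^n-1}{q-1}$ and $B=\frac{q^m-1}{q-1}$. The set $\{0,2,9\}$, which comes from \cite{Ab92}, does not appear in the list of exceptional trinomials in the arXiv version of \cite{Kad}.

\end{document}
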